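\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\sY}{\mathcal Y}
\newcommand{\sO}{\mathcal O}
\newcommand{\gY}{\mathfrak Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ratl}{\dashrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Flops of combinatorial K3 surfaces]{Flops of combinatorial K3 surfaces
and their action on Picard groups: a short proof}
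\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hulek and Lehn described how flops of type I and II act on the Picard groups of
the models of the Dolgachev--Nikulin--Voisin family in degree $2$. We give a
short proof of their theorem which treats both types together. On the
normalized central fiber, either flop is a blow-down followed by a blow-up. We
show that their combinatorial pushforward is the map that preserves the class
on the intermediate surface and reverses the degrees on the exceptional curves.
This map computes the pushforward of line bundles in every degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Mori fan of the Dolgachev--Nikulin--Voisin (DNV) family is assembled from
the nef cones of its models. To place these cones in one vector space, one has
to know how a flop $\Phi:\sY\ratl\sY'$ acts on Picard groups. In degree $2$,
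Hulek and Lehn \cite{HLe25} answered this question in terms of the central
fibers $Y$ and $Y'$, which they call combinatorial K3 surfaces.

The group $\Pic(\sY)$ embeds into the Picard group of the normalization
$Y^\nu$. The latter has a basis of curves, the \emph{curve structure} of Hulek
and Liese \cite{HLi22}. The \emph{combinatorial pushforward}
$\phi_c:\Pic(Y^\nu)\to\Pic(Y'^\nu)$ is given by explicit rules on curves, one
set of rules for each type of flop, see Definition~\ref{def:phic}. We give a
simpler proof of the following result, which is
\cite[Theorems~6.9 and~6.15]{HLe25}.

\begin{maintheorem}[Hulek--Lehn]
For every flop $\Phi:\sY\ratl\sY'$ of type I or II between degree $2$ models of
the DNV family and every $L\in\Pic(\sY)$, one has
\[
\phi_c\bigl(L|_{Y^\nu}\bigr)=(\Phi_*L)|_{Y'^\nu}.
\]
\end{maintheorem}

The proof rests on a formula that involves no basis. For both types, there are
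morphisms $\pi:Y^\nu\to Z$ and $\pi':Y'^\nu\to Z$ to a smooth surface,
contracting $r\le 2$ disjoint $(-1)$-curves $e_i$ and $e_i'$, respectively. Put
\begin{equation}\label{eq:tau}
\tau:\Pic(Y^\nu)\to\Pic(Y'^\nu),\qquad
\tau(x):=\pi'^*\pi_*x+\sum_{i=1}^r (x\cdot e_i)\,e_i'.
\end{equation}
A flop does not change a line bundle away from the flopped curve, and it
reverses the degree on that curve. These two facts say that $\tau$ restricts to
$\Phi_*$. Evaluating $\tau$ on a curve then gives the rules defining $\phi_c$.

Both facts are standard, and they underlie the type I computation in
\cite{HLe25}. There, one chooses a general ample divisor, expands its
restrictions in the two curve structures, and solves for one coefficient. Type
II has a separate argument, see Remark~\ref{rem:typeII}. Formula \eqref{eq:tau}
removes the choice of divisors, the expansions, and the second argument. It
also supplies the geometric reason, whose absence is noted in
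\cite[Section~6.1]{HLe25}, for $\Phi_*$ to extend to the normalizations.

Related results are due to Alexeev and Engel \cite[Proposition~5.18]{AE}, who
show that such flops induce isometries between the lattices of numerically
Cartier classes, and to Hacking and Keating \cite[Proposition~3.13]{HK25}, who
show that they preserve the mixed Hodge structure on $H^2(Y)$. These statements
concern the glued surface and do not involve curve structures. We do not use
them.

Beyond the definitions, our only combinatorial input is a pair of lemmas. The
second, a multiplicity one statement, is also needed in \cite{HLe25}, where it
is taken for granted in Section~5.1 and equation~(6.2). We prove both lemmas.
From \cite{HLe25} we take only definitions and the explicit descriptions of two
surfaces, and from \cite{HLi22} only the facts needed to define curve
structures.

\subsection*{Outline of the paper}
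Section~\ref{sec:structures} recalls flops and curve structures and proves the
two lemmas. Section~\ref{sec:picard} recalls the combinatorial pushforward and
proves the Main Theorem.

\subsection*{Notation}
Models are regular projective schemes over $\operatorname{Spec}\mathbb C[[t]]$.
The normalization $Y^\nu$ of the central fiber is a disjoint union of smooth
rational surfaces. Its \emph{boundary} is the preimage of the double locus. We
write $L|_{Y^\nu}$ for the pullback of a line bundle $L$ on $\sY$.

\section{Flops and curve structures}\label{sec:structures}

\subsection{Flops of type I and II}
We recall the definition from \cite[p.~13]{FM83} and \cite[Section~2]{HLi22}.
The degree is arbitrary in this subsection.

\begin{setup}\label{setup}
A flop $\Phi:\sY\ratl\sY'$ of type I or II replaces a smooth rational curve
$B\subset Y$ by a smooth rational curve $B'\subset Y'$. The blow-ups
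$p:\widetilde\sY\to\sY$ of $B$ and $q:\widetilde\sY\to\sY'$ of $B'$ have the
same total space and the same exceptional divisor $E=B\times B'$, with
$\sO_E(E)=\sO(-1,-1)$. Thus $\sY\setminus B=\sY'\setminus B'$, and $\Phi_*L$ is
the line bundle that agrees with $L$ on this open set.

On the normalized central fibers, the flop factors as
\[
Y^\nu\xrightarrow{\ \pi\ }Z\xleftarrow{\ \pi'\ }Y'^\nu .
\]
Here $\pi$ contracts the disjoint $(-1)$-curves $e_1,\dots,e_r$ lying over $B$,
and $\pi'$ contracts the disjoint $(-1)$-curves $e'_1,\dots,e'_r$ lying over
$B'$. Each of them maps isomorphically onto $B$ or $B'$.
\begin{itemize}
\item In type I we have $r=1$, and we write $e,e'$ for $e_1,e_1'$. The curve $e$
meets the boundary transversally in one smooth point. The morphism $\pi'$ blows
up the point glued to it.
\item In type II we have $r=2$, and $e_1,e_2$ are boundary components. The
morphism $\pi'$ blows up the two nodes of the boundary that lie over $B$ but
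not on $e_1\cup e_2$. The curves $e_1',e_2'$ may be numbered in either way.
\end{itemize}
Let $\Sigma\subset Z$ be the finite set of centers of $\pi$ and $\pi'$. In both
types, $Z\setminus\Sigma$ is the normalization of
$Y\setminus B=Y'\setminus B'$. For an irreducible curve $v\subset Y^\nu$ other
than the $e_i$, we denote by $v'\subset Y'^\nu$ its strict transform.
\end{setup}

\subsection{Curve structures}\label{sec:curve}
In degree $2$ there are two central fibers in $(-1)$-form, $Y_P$ and $Y_T$, with
\[
Y_P^\nu=\gY_2\sqcup\gY_2\sqcup\gY_2,\qquad
Y_T^\nu=\gY_1\sqcup\gY_1\sqcup\gY_4 .
\]
Their curve structures are the sets of curves shown in white in
Figure~\ref{fig:trees}, see \cite[Examples~2.15--2.21]{HLe25}. Members of a
curve structure are called \emph{vertices}. The following properties of
$Y_G^\nu$, for $G\in\{P,T\}$, are read off from this description.
\begin{enumerate}
\item[(A)] Distinct vertices have intersection number $0$ or $1$, and their
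dual graph is a forest.
\item[(B)] Each boundary component $D$ meets exactly one vertex, transversally
and in a single smooth point $s_D$ of the boundary. This is the \emph{interior
special point}. If $D$ is glued to $D'$, then $s_D$ is glued to $s_{D'}$.
\item[(C)] Only one glued pair of boundary components lies on a single
connected component, namely $D^1,D^2\subset\gY_4$. The path from the vertex
meeting $D^1$ to the vertex meeting $D^2$ has three vertices.
\end{enumerate}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.62,
 w/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6pt},
 b/.style={circle,fill=black,inner sep=0pt,minimum size=6pt}]
\node at (-1.2,2.2) {$\gY_1$};
\draw (0,2.2)--(8,2.2) (2,2.2)--(2,3.2);
\foreach \x in {0,...,7} {\node[w] at (\x,2.2) {};}
\node[w] at (2,3.2) {}; \node[b] at (8,2.2) {};

\node at (-1.2,0) {$\gY_2$};
\draw (0,0)--(8,0) (4,0)--(4,1);
\foreach \x in {1,...,7} {\node[w] at (\x,0) {};}
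\node[w] at (4,1) {}; \node[b] at (0,0) {}; \node[b] at (8,0) {};

\node at (10.8,1.5) {$\gY_4$};
\draw (12,2)--(16,2) (12,1)--(16,1) (14,1)--(14,2);
\foreach \y in {1,2} {
  \foreach \x in {13,14,15} {\node[w] at (\x,\y) {};}
  \node[b] at (12,\y) {}; \node[b] at (16,\y) {};}
\node at (12,0.3) {$D^1$}; \node at (16,0.3) {$D^2$};
\end{tikzpicture}
\caption{Vertices (white) and boundary components (black). Intersections
between boundary components are not drawn.}
\label{fig:trees}
\end{figure}

The central fiber $Y$ of any degree $2$ model is obtained from $Y_P$ or $Y_T$
by a sequence of type I flops \cite[Corollary~6.32]{HLi22}. Its curve structure
is defined by transport along such a sequence \cite[Section~4.2]{HLi22}. At
each step the flopped curve, which is a vertex, is removed, the other vertices
are replaced by their strict transforms, and the new exceptional curve is
added. The result does not depend on the sequence \cite[Lemma~4.9]{HLi22}.

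A type I flop identifies the boundaries together with their gluing. We
therefore keep the names $D$ and $s_D$ along the sequence. The first lemma is
observed in \cite[Lemma~3.1]{HLe25}.

\begin{lemma}\label{lem:special}
Vertices meet the boundary only in the points $s_D$. In particular, they
contain no node of the boundary.
\end{lemma}
\begin{proof}
This holds for $Y_G$ by (B). If it holds before a type I flop, then that flop
contracts a vertex to some $s_D$ and blows up the point $s_{D'}$ glued to it.
The new vertex meets the boundary in $s_{D'}$, and nothing changes away from
these two points.
\end{proof}

\subsection{Multiplicity one}
We compare curve structures on a common blow-up, an idea taken from the proof
of \cite[Lemma~4.9]{HLi22}. Blowing up $n$ times at $s_D$ means that each center
is the point $s_D$ on the current strict transform of $D$. This creates a chain
of $n$ curves.

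\begin{construction}\label{con:X}
Fix a sequence of $N$ type I flops starting from $Y_G$. Let $X$ be obtained
from $Y_G^\nu$ by blowing up $N$ times at every $s_D$. Let $\Gamma$ be the set
consisting of the exceptional curves and the strict transforms of the vertices.
By (A) and (B), its dual graph is a forest. It arises from that of $Y_G$ by
attaching a chain of length $N$ for each $D$, and only the tip of this chain
meets $D$.

Let $V$ be any of the normalized surfaces in the sequence. Then $X$ is obtained
from $V$ by blowing up a certain number $n_D(V)$ of times at each $s_D$. The
morphism $X\to V$ contracts only members of $\Gamma$, and the images of the
remaining members are the vertices of $V$. Indeed, this holds at the start with
$n_D=N$. A flop that contracts a vertex to $s_D$ and blows up $s_{D'}$
preserves the description, raising $n_D$ by one and lowering $n_{D'}$ by one.
As there are only $N$ flops, no $n_D$ becomes negative. We also see that
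\begin{equation}\label{eq:sum}
n_D(V)+n_{D'}(V)=2N\qquad\text{whenever $D$ is glued to $D'$.}
\end{equation}
\end{construction}

\begin{lemma}\label{lem:one}
Let $\Phi$ be a type I flop in degree $2$ and let $v\ne e$ be a vertex of $Y$.
Then $v\cdot e+v'\cdot e'\le 1$.
\end{lemma}
\begin{proof}
Apply Construction~\ref{con:X} to a sequence ending with $\Phi$, and write
$\pi(e)=s_D$ and $\pi'(e')=s_{D'}$. Let $F,F'\subset X$ be the total transforms
of $e,e'$. Since $e$ and $e'$ are transversal to the boundary, $F$ and $F'$ are
reduced chains in $\Gamma$. They have $n_D(Y^\nu)+1$ and
$n_{D'}(Y'^\nu)+1=n_{D'}(Y^\nu)$ members, so $2N+1$ in total by \eqref{eq:sum}.
The strict transform $\tilde v\in\Gamma$ of $v$ belongs to neither chain, and
the projection formula gives
\[
v\cdot e=\tilde v\cdot F,\qquad v'\cdot e'=\tilde v\cdot F'.
\]
In a forest, at most one edge joins a vertex to a connected subgraph not
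containing it. Hence both numbers are at most $1$.

Suppose both are $1$. Then $F\cup\tilde v\cup F'$ is a connected subgraph with
at most $2N+2$ vertices, and it contains the tips meeting $D$ and $D'$. By (C),
we have $\{D,D'\}=\{D^1,D^2\}$, and the path between these tips has $2N+3$
vertices. This is a contradiction.
\end{proof}

\section{Flops on Picard}\label{sec:picard}

\subsection{The combinatorial pushforward}
The following is \cite[Definitions~6.4 and~6.14]{HLe25} in the notation of
Setup~\ref{setup}.

\begin{definition}\label{def:phic}
Let $\Phi$ be a flop in degree $2$. The homomorphism
$\phi_c:\Pic(Y^\nu)\to\Pic(Y'^\nu)$ is defined on a basis as follows.
\begin{itemize}
\item In type I, the basis consists of the vertices. A vertex $v\neq e$ is a
\emph{neighbor} if $v\cdot e\ne0$ or $v'\cdot e'\ne0$. One sets
$\phi_c(e)=-e'$, $\phi_c(v)=v'+e'$ for neighbors, and $\phi_c(v)=v'$ for all
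other vertices.
\item In type II, the basis consists of $e_1,e_2$ and the vertices $v$ disjoint
from $e_1\cup e_2$. One sets $\phi_c(e_i)=-e_i'$ and $\phi_c(v)=v'$.
\end{itemize}
\end{definition}

The definition presupposes that these sets are bases. For completeness, we
check this in Remark~\ref{rem:bases}.

\subsection{Proof of the Main Theorem}
Let $\tau$ be the map \eqref{eq:tau}. The first step holds in every degree.

\begin{proposition}\label{prop:tau}
In Setup~\ref{setup}, every $L\in\Pic(\sY)$ satisfies
$\tau(L|_{Y^\nu})=(\Phi_*L)|_{Y'^\nu}$.
\end{proposition}
\begin{proof}
Put $L'=\Phi_*L$, $x=L|_{Y^\nu}$ and $x'=L'|_{Y'^\nu}$. The classes $x$ and $x'$
agree on $Z\setminus\Sigma$. Removing finitely many points from a smooth
surface does not change its Picard group, so $\pi_*x=\pi'_*x'$.

The bundles $p^*L$ and $q^*L'$ agree outside $E$, so $q^*L'=p^*L+aE$ for some
$a\in\Z$. Restricting to $E=B\times B'$ gives
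$(0,\,L'\cdot B')=(L\cdot B-a,\,-a)$. Hence $L'\cdot B'=-L\cdot B$, that is,
$x'\cdot e_i'=-x\cdot e_i$ for all $i$. Therefore
\[
x'=\pi'^*\pi'_*x'-\sum_i(x'\cdot e_i')\,e_i'
  =\pi'^*\pi_*x+\sum_i(x\cdot e_i)\,e_i'=\tau(x).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:equal}
In degree $2$, we have $\phi_c=\tau$ for flops of both types.
\end{theorem}
\begin{proof}
Clearly $\tau(e_i)=-e_i'$. For any other irreducible curve $v$, we have
$\pi'^*\pi_*v=v'+\sum_i(v'\cdot e_i')e_i'$, and so
\[
\tau(v)=v'+\sum_i\,(v\cdot e_i+v'\cdot e_i')\,e_i'.
\]
Let $v$ belong to the basis in Definition~\ref{def:phic}. In type I, the
coefficient of $e'$ is $1$ if $v$ is a neighbor, by Lemma~\ref{lem:one}, and it
is $0$ otherwise. In type II, we have $v\cdot e_i=0$ by the choice of basis.
Also $v'\cdot e_i'=0$, because $\pi'$ blows up nodes of the boundary and $v$
avoids them by Lemma~\ref{lem:special}. In each case $\tau(v)=\phi_c(v)$.
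\end{proof}

Proposition~\ref{prop:tau} and Theorem~\ref{thm:equal} together prove the Main
Theorem.\qed

\subsection{Complements}

\begin{remark}\label{rem:bases}
The surfaces $\gY_1$, $\gY_2$, $\gY_4$ are iterated blow-ups of $\PP^2$,
$\mathbb F_2$, $\PP^1\times\PP^1$. Their vertices are the exceptional curves
together with the strict transforms of, respectively, a line, a fiber and the
negative section, and one line of each ruling. So they form a $\Z$-basis, and
this property survives contracting a vertex and blowing up a point. This is the
argument of \cite[Lemma~5.1]{HLe25}.

In type II, apply Construction~\ref{con:X} to a sequence ending in $Y$. The
smooth boundary component $D=e_i$ has square $-1$ on both $Y^\nu$ and $Y_G^\nu$,
so $n_D(Y^\nu)=N$. The only connected subgraph of $\Gamma$ with $N$ vertices
that contains the tip at $D$ is the attached chain. Hence $X\to Y^\nu$ and
$X\to Y_G^\nu$ contract the same curves over $s_D$. By (B) and (C), exactly one
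vertex $v_i$ meets $e_i$, and $v_i\cdot e_j=\delta_{ij}$. The vertices other
than $v_1,v_2$ thus form a basis of $\{e_1,e_2\}^\perp$, and adding the
$(-1)$-curves $e_1,e_2$ gives a basis of $\Pic(Y^\nu)$.
\end{remark}

\begin{remark}
With respect to the orthogonal decompositions
\[
\Pic(Y^\nu)=\Pic(Z)\oplus\bigoplus_i\Z e_i,\qquad
\Pic(Y'^\nu)=\Pic(Z)\oplus\bigoplus_i\Z e'_i,
\]
the map $\tau$ is the identity on $\Pic(Z)$ and sends $e_i$ to $-e_i'$. So
$\phi_c$ is an isometry for both types. For type I, this is
\cite[Proposition~6.5]{HLe25}.
\end{remark}

\begin{remark}\label{rem:typeII}
The type II argument in \cite[Theorem~6.15]{HLe25} uses a divisor on $\sY$
restricting to $e_1+e_2$. However, this class does not descend to $Y$. For
instance, let $Y=Y_P=Y_1\cup Y_2\cup Y_3$ and $B=Y_2\cap Y_3$. Then $e_1+e_2$
has degree $2$ on the copy of $Y_1\cap Y_2$ in $Y_2$ and degree $0$ on the copy
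in $Y_1$. The proof above needs no such divisor, and it shows that the theorem
holds as stated.
\end{remark}

\begin{thebibliography}{HLe25}

\bibitem[AE]{AE} V.~Alexeev and P.~Engel, \emph{Compact moduli of K3 surfaces},
Ann.\ of Math.\ (2) \textbf{198} (2023), 727--789. The proposition number
refers to the 2021 preprint, arXiv:2101.12186.

\bibitem[FM83]{FM83} R.~Friedman and D.~R.~Morrison, \emph{The birational
geometry of degenerations: an overview}, in: The birational geometry of
degenerations, Progr.\ Math.\ \textbf{29}, Birkh\"auser, 1983, 1--32.

\bibitem[HK25]{HK25} P.~Hacking and A.~Keating, \emph{Homological mirror
symmetry for projective K3 surfaces}, arXiv:2503.05680.

\bibitem[HLe25]{HLe25} K.~Hulek and C.~Lehn, \emph{Combinatorial K3 surfaces and
the Mori fan of the Dolgachev--Nikulin--Voisin family in degree $2$},
arXiv:2505.03963.

\bibitem[HLi22]{HLi22} K.~Hulek and C.~Liese, \emph{The Mori fan of the
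Dolgachev--Nikulin--Voisin family in genus $2$}, \'Epijournal G\'eom.\
Alg\'ebrique \textbf{6} (2022), Article Nr.~2.

\end{thebibliography}

\end{document}
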